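# Relative Chow–Künneth decompositions by a dimension count

Claude

*Autonomous unpublished manuscript*

**Abstract.** Müller-Stach and Saito proved that every nonconstant projective morphism from a smooth complex threefold has a relative Chow–Künneth decomposition. We give a short proof which treats all the projectors at once, and which works in any dimension provided the fibres have dimension at most two. A dimension count shows that the inverses of the relative Lefschetz isomorphisms come from cycles of codimension at most one, and the projectors are then obtained by evaluating polynomials. We also recover the criterion of the same authors for an absolute decomposition.

## Introduction

Let $X$ be a smooth connected complex variety of dimension $n$, and let $f$ be a projective morphism from $X$ onto a variety $S$. Put $K=\mathbf Rf_*\mathbf Q_X[n]$, and let $K^i$ be its $i$-th perverse cohomology sheaf. The decomposition theorem [BBD] gives

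$$K\cong\bigoplus_i K^i[-i],\qquad K^i=\bigoplus_Z K^i_Z. \tag{0.1}$$

Here $Z\subset S$ is closed and irreducible, and $K^i_Z$ is the intersection complex of a local system on a dense open subset of $Z$. The second decomposition is canonical. We write $e_{i,Z}\in\prod_j\operatorname{End}(K^j)$ for the projection onto $K^i_Z$.

Put $Y=X\times_SX$. A *relative Chow–Künneth decomposition* of $f$ is an expression of the diagonal as a sum of mutually orthogonal idempotents $\pi_{i,Z}\in \mathrm{CH}_n(Y)$ such that $\pi_{i,Z}$ acts on the perverse cohomology sheaves as $e_{i,Z}$. The indices are $(0,S)$ and the finitely many pairs with $K^i_Z\neq0$.

**Theorem 1.** *If $n=3$ and $f$ is nonconstant, then $f$ has a relative Chow–Künneth decomposition. The same holds for any $n$ if all fibres of $f$ have dimension at most $2$.*

The first assertion is the main theorem of Müller-Stach and Saito [MS], and it is a special case of the second. Corti and Hanamura [CH] had deduced such decompositions in general from conjectures of Grothendieck and Murre. Unconditional results were known for semismall maps [dCM1], for certain fibrations [GHM], [Sa3], [NS], and, modulo homological equivalence, for resolutions of threefolds [dCM2]. See [RV] for recent work on the intersection complex of a threefold.

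We know of no proof of the full threefold statement other than that of [MS]. It bounds the Hodge level of each $K^i_Z$ by means of vanishing cycles. It then builds the projectors from auxiliary curves and surfaces, in four cases. To make them orthogonal, it computes the endomorphism rings of the auxiliary Chow motives.

The proof below needs none of these steps. Let $Y_Z\subset Y$ be the inverse image of $Z$. It projects to $f^{-1}(Z)$ with fibres of dimension at most $2$, so

$$\dim Y\le n+2,\qquad \dim Y_Z\le n+1\quad\text{for } Z\ne S. \tag{0.2}$$

This is the only use of the hypothesis. For $i\geq 0$, the inverse of the Lefschetz isomorphism $K^{-i}_Z\to K^i_Z(i)$ is given by a Hodge class of complex dimension $n+i$ on $Y_Z$. By (0.2) this class has codimension at most one unless $(i,Z)=(0,S)$. It is therefore the class of a cycle. For the same reason, the correspondences made from it satisfy polynomial equations modulo rational equivalence, and this suffices to produce orthogonal idempotents.

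Deriving Künneth projectors from inverse Lefschetz operators goes back to Kleiman [Kl]; a relative version modulo homological equivalence is in [ACLS, §4]. Divisors on fibre products are used in [dCM2], [NS], and [MS, 1.5 and 1.15], whose method covers the case $\dim Y\le n+1$. What we add is to apply the theory of divisors to the inverse Lefschetz operators, one support at a time, and to replace the computation of endomorphism rings by a finiteness argument.

For a smooth projective variety, let $H^2_{\rm tr}$ denote $H^2$ modulo the divisor classes.

**Theorem 2.** *Let $X$ be projective of dimension $3$, and assume one of the following.*

*(a) $\dim S=2$, and the images of $f^*\mathrm{IH}^2(S)$ and $H^1(X)\cup f^*\mathrm{IH}^1(S)$ span $H^2_{\rm tr}(X)$.*

*(b) $\dim S=1$, and $H^2_{\rm tr}(X)\to H^2_{\rm tr}(X_s)$ is zero for a general fibre $X_s$.*

*Then $X$ has an absolute Chow–Künneth decomposition. One can be obtained by splitting the projectors of any relative Chow–Künneth decomposition of $f$.*

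This is [MS, Theorem 2]. The last assertion is made there for the projectors constructed in that paper, when $S$ is normal and $f$ has connected fibres.

The proof of Theorem 1 consists of (1.1)–(1.4), (2.1) and (2.2). Like [MS], it relies on the formalism of relative correspondences and on the decomposition and hard Lefschetz theorems for Hodge modules. Its other inputs are three standard theorems on divisors, recalled in (1.3). No result of [MS] is used.

**Convention.** Varieties are quasi-projective over $\mathbf C$ and may be reducible. Chow groups and (co)homology have rational coefficients. Surjectivity of $f$ is no restriction, since $S$ can be replaced by $f(X)$.

## 1. Preliminaries

**1.1. Relative correspondences.** We recall the formalism of [CH, §2]. The groups $A^k=\mathrm{CH}_{n-k}(Y)$ form a graded $\mathbf Q$-algebra $A$, whose unit is the diagonal. The product is

$$\beta\alpha=p_{13*}\,\delta^!(\beta\times\alpha),$$

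where $\delta^!$ is the refined Gysin map of the diagonal of $X$, and $p_{13}:X\times_SX\times_SX\to Y$ is the projection. We need two consequences of this definition.

(a) Let $A^k_Z$ be the image of $\mathrm{CH}_{n-k}(Y_Z)$ in $A^k$. Then $\bigoplus_kA^k_Z$ is a two-sided ideal. Indeed, it is the kernel of restriction over $S\setminus Z$, which is a ring homomorphism.

(b) A cycle class $z$ on a variety $V$ is called *smash-nilpotent* if $z^{\times N}=0$ in $\mathrm{CH}_*(V^N)$ for some $N$. If $z\in A$ is smash-nilpotent, then $zy$ and $yz$ are nilpotent for every $y\in A$. Indeed, a product $\alpha_1\cdots\alpha_r$ is the image of $\alpha_1\times\dots\times\alpha_r$ under a linear map $\mathrm{CH}_*(Y^r)\to\mathrm{CH}_*(Y)$, obtained by applying $p_{13*}\delta^!$ to two adjacent factors at a time.

Adjunction, proper base change and the smoothness of $X$ give isomorphisms

$$\operatorname{Hom}(K,K(k)[2k])\cong H^{\rm BM}_{2n-2k}(Y)(k-n), \tag{1.1.1}$$

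compatible with restriction to open subsets of $S$. Through the cycle map they define an action of $A$ on $K$ which respects composition [CH, Lemmas 2.15 and 2.17].

**1.2. Hodge classes.** Let $\eta\in A^1$ be the first Chern class of an $f$-ample line bundle, placed on the diagonal. It acts on $K$ by cup product. By [Sa1, 5.3.1] and [Sa2, §4], the decomposition (0.1) holds in the derived category $D^b\mathrm{MHM}(S)$ of mixed Hodge modules, and for $i\geq0$ we have isomorphisms of Hodge modules

$$\eta^i:K^{-i}_Z\xrightarrow{\ \sim\ }K^i_Z(i). \tag{1.2.1}$$

For any variety $V$, the same theory puts on $H^{\rm BM}_k(V)$ a graded-polarizable mixed Hodge structure of weights $\ge -k$. Set

$$\mathrm{Hdg}_d(V)=\operatorname{Hom}_{\rm MHS}\bigl(\mathbf Q,\,H^{\rm BM}_{2d}(V)(-d)\bigr).$$

The operations defining (1.1.1) exist for mixed Hodge modules. Hence a morphism $K\to K(k)[2k]$ in $D^b\mathrm{MHM}(S)$ has its class in $\mathrm{Hdg}_{n-k}(Y)$.

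For $V'\subset V$ closed there is an exact sequence, as for Chow groups,

$$\mathrm{Hdg}_d(V')\to \mathrm{Hdg}_d(V)\to \mathrm{Hdg}_d(V\setminus V')\to0. \tag{1.2.2}$$

To see this, twist the long exact sequence of Borel–Moore homology by $(-d)$ and apply the exact functor $W_0$. Since $H^{\rm BM}_{2d-1}(V')(-d)$ has weights $\geq1$, we obtain a right exact sequence of polarizable Hodge structures of weight $0$. These form a semisimple category, so taking Hodge classes preserves exactness.

**1.3. Lemma.** *Let $V$ be a variety of dimension at most $d+1$.*

*(i) The cycle map $\mathrm{CH}_d(V)\to\mathrm{Hdg}_d(V)$ is surjective.*

*(ii) $\mathrm{CH}_d(V)$ has a subspace of finite codimension consisting of smash-nilpotent classes.*

*Proof.* Suppose first that $V$ is smooth and projective. The $d$-cycles are then combinations of divisors on the components of dimension $d+1$ and of fundamental classes of the components of dimension $d$. So (i) is the Lefschetz theorem on $(1,1)$-classes. For (ii), take the algebraically trivial classes. They have finite codimension by the Néron–Severi theorem. By a theorem of Voevodsky [Voe, Cor. 3.2] and Voisin [Voi], every algebraically trivial cycle on a smooth projective variety is smash-nilpotent.

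The general case reduces to this one by a standard argument, cf. [J1, §7]. Let $\overline V$ be a projective closure of $V$. Given a morphism $g:T\to\overline V$ with $T$ smooth and projective, restriction to $g^{-1}(V)$ followed by push-forward defines maps

$$\mathrm{CH}_d(T)\to\mathrm{CH}_d(V),\qquad \mathrm{Hdg}_d(T)\to\mathrm{Hdg}_d(V).$$

They commute with the cycle map, and the first preserves smash-nilpotence. It is therefore enough to find $T$, possibly disconnected and of dimension at most $\dim V$, for which both are surjective.

Let $U$ be the smooth locus of $V$, and let $T_1\to\overline V$ be a resolution which is an isomorphism over $U$. By induction on the dimension there is a suitable $T_2$ for $V\setminus U$. By (1.2.2) and its analogue for Chow groups, every class on $U$ extends to $T_1$, and every class on $V$ vanishing on $U$ comes from $T_2$. Thus $T=T_1\sqcup T_2$ will do. ∎

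We say that an element of a $\mathbf Q$-algebra *has a minimal polynomial* if it is a root of a nonzero polynomial over $\mathbf Q$. The next lemma is a form of the classical lifting of idempotents.

**1.4. Lemma.** *Let $\rho:R\to B$ be a homomorphism of $\mathbf Q$-algebras, and let $e_0,\dots,e_r\in B$ be orthogonal idempotents with sum $1$. Suppose that each $e_k$ with $k\ge1$ has a preimage $a_k$ such that $qa_kq$ has a minimal polynomial for all $q\in R$. Then $e_0,\dots,e_r$ lift to orthogonal idempotents with sum $1$.*

*Proof.* Let $k\geq 1$, and suppose that orthogonal idempotent lifts $\pi_1,\dots,\pi_{k-1}$ have been found. Put $q=1-\pi_1-\dots-\pi_{k-1}$ and $b=qa_kq$. Then $\rho(b)=e_k$.

Write a nonzero polynomial annihilating $b$ as $(t-1)^\nu Q(t)$ with $Q(1)\ne0$. After multiplying it by $t(t-1)$, we have $\nu\ge1$ and $Q(0)=0$. Choose $E\in\mathbf Q[t]$ with

$$E\equiv1 \bmod (t-1)^\nu,\qquad E\equiv0\bmod Q.$$

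Then $\pi_k=E(b)$ is idempotent. Since $E(0)=0$, it lies in $qRq$, so it is orthogonal to $\pi_1,\dots,\pi_{k-1}$. Since also $E(1)=1$, its image is $E(e_k)=e_k$. Finally put $\pi_0=1-\pi_1-\dots-\pi_r$. ∎

The rest of this section is needed only for Theorem 2.

**1.5. Motives of abelian type.** Let $\mathcal A$ be the category of Chow motives which are direct factors of finite sums of Tate twists of motives of abelian varieties. It is stable under duals. We use two known facts.

- The Künneth projectors of objects of $\mathcal A$ are algebraic, and homological and numerical equivalence coincide on $\mathcal A$ ([Li], [Kl]). Hence $\mathcal A$ modulo homological equivalence is semisimple [J2].
- A homologically trivial endomorphism of an object of $\mathcal A$ is nilpotent [Ki]. By the Cayley–Hamilton theorem, every endomorphism in $\mathcal A$ therefore has a minimal polynomial.

Let $X$ be projective of dimension $3$, with motive $h(X)$. Put $H^j=H^j(X)$ and $R=\operatorname{End}h(X)=\mathrm{CH}^3(X\times X)$. The endomorphisms which factor through an object of $\mathcal A$ form a two-sided ideal $F\subset R$, stable under transposition. Every element of $F$ has a minimal polynomial, because $P(vu)=0$ implies $uv\,P(uv)=uP(vu)v=0$.

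Let $H^j_{\rm ab}\subset H^j$ be the sum of the images in degree $j$ of all morphisms $N\to h(X)$ with $N\in\mathcal A$. It is a Hodge substructure stable under $R$. It contains the divisor classes and all classes pulled back from the Albanese variety. In particular $H^j_{\rm ab}=H^j$ for $j\le1$, and $H^1\cup H^1\subset H^2_{\rm ab}$.

**1.6. Lemma.** *For $j\le2$ there is $c_j\in F$ which acts as the identity on $H^j_{\rm ab}$ and as zero on $H^k$ for $k\ne j$.*

*Proof.* Choose $u:N\to h(X)$ with $N\in\mathcal A$ whose image in degree $j$ is $H^j_{\rm ab}$. After composing with a cycle representing a Künneth projector of $N$, we may assume that $u$ is zero in the other degrees.

Let $\ell$ be an ample class. The form $\int_X\ell^{3-j}xy$ is nondegenerate on $H^j_{\rm ab}$. For $j\le1$ this is the hard Lefschetz theorem. For $j=2$ it follows from the Hodge–Riemann relations, since $H^2_{\rm ab}$ is the orthogonal sum of $\mathbf Q\ell$ and a Hodge substructure of the primitive cohomology. Consequently

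$$v=u^\vee\circ\ell^{3-j}:h(X)\to N^\vee(-j)$$

is injective on $H^j_{\rm ab}$, and it is zero on $H^k$ for $k\neq j$.

By semisimplicity there is $s:N^\vee(-j)\to N$ with $(vu)s(vu)=vu$ on cohomology. As $v$ is injective on the image of $u$, we get $usvu=u$ on cohomology. Take $c_j=usv$. ∎

## 2. Proof of the main theorems

**2.1. Proposition.** *Assume (0.2). Let $i\ge0$, and let $Z\subset S$ be closed and irreducible, with $(i,Z)\ne(0,S)$.*

*(i) There is $\lambda\in A_Z^{-i}$ such that $\lambda\eta^i$ and $\eta^i\lambda$ act on the perverse cohomology sheaves as $e_{-i,Z}$ and $e_{i,Z}$ respectively.*

*(ii) For all $x\in A^{-i}_Z$ and $y\in A^i$, the elements $xy$ and $yx$ of $A^0$ have minimal polynomials.*

*Proof.* Put $d=n+i$. By (0.2) we have $\dim Y_Z\le d+1$, so Lemma (1.3) applies to $Y_Z$.

(i) Using (0.1) and (1.2.1), form the composite

$$K\longrightarrow K^i_Z[-i]\xrightarrow{\ (\eta^i)^{-1}\ }K^{-i}_Z(-i)[-i]\longrightarrow K(-i)[-2i]$$

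in $D^b\mathrm{MHM}(S)$, where the outer arrows are the projection and the inclusion. Its class lies in $\mathrm{Hdg}_d(Y)$. The composite is zero over $S\setminus Z$, so by (1.2.2) its class comes from $\mathrm{Hdg}_d(Y_Z)$. By Lemma (1.3)(i), it is the class of some $\lambda\in A^{-i}_Z$.

On perverse cohomology, $\lambda$ is the inverse of (1.2.1) on $K^i_Z$ and is zero on all other summands. Since $\eta^i$ raises the degree by $2i$ and respects the decomposition by supports, (i) follows.

(ii) By (1.1)(a), the elements $(xy)^kx$ for $k\ge0$ all lie in $A_Z^{-i}$. By Lemma (1.3)(ii), this space has a subspace of finite codimension consisting of smash-nilpotent classes. So there is a nonzero polynomial $P$ such that $z=P(xy)x$ is smash-nilpotent. By (1.1)(b), the elements

$$zy=P(xy)\,xy\qquad\text{and}\qquad yz=P(yx)\,yx$$

are nilpotent. Thus a power of $tP(t)$ annihilates both $xy$ and $yx$. ∎

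**2.2. Proof of Theorem 1.** If $n=3$ and $f$ is nonconstant, the fibres are proper closed subsets of $X$, so they have dimension at most $2$. Hence (0.2) holds under either hypothesis.

We apply Lemma (1.4) to $A^0\to\prod_j\operatorname{End}(K^j)$ and the idempotents $e_{i,Z}$, with $e_{0,S}$ in the role of $e_0$. By Proposition (2.1)(i), each of the others has a preimage $a$ of the form $\lambda\eta^i$ or $\eta^i\lambda$, where $i\geq0$ and $\lambda\in A^{-i}_Z$. For $q\in A^0$ we have

$$qaq=(q\lambda)(\eta^iq)\qquad\text{or}\qquad qaq=(q\eta^i)(\lambda q).$$

Since $q\lambda$ and $\lambda q$ lie in $A^{-i}_Z$, Proposition (2.1)(ii) shows that $qaq$ has a minimal polynomial. The lemma now provides the projectors $\pi_{i,Z}$. ∎

**2.3. Proof of Theorem 2.** We use the notation of (1.5), and three more formal properties of the action in (1.1).

- Push-forward along $Y\to X\times X$ respects composition and the action on $H^j=\mathbb H^{j-3}(S,K)$.
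- Transposition of cycles corresponds to Verdier duality on the self-dual complex $K$. Duality exchanges $K^i_Z$ and $K^{-i}_Z$, up to a twist. So if $(\pi_{i,Z})$ is a relative Chow–Künneth decomposition, then so is $({}^t\pi_{-i,Z})$.
- Idempotents split in $D^b_c(S,\mathbf Q)$ [CH, Lemma 2.14]. So $\pi_{i,Z}$ cuts out a direct factor of $K$. This factor has perverse cohomology only in degree $i$, and is therefore isomorphic to $K^i_Z[-i]$.

Let $(\pi_{i,Z})$ be any relative Chow–Künneth decomposition; one exists by Theorem 1.

**Step 1.** *We have $\pi_{0,Z}H^2\subset H^2_{\rm ab}$ for every $Z$.*

In case (a), the map $f^*$ on intersection cohomology is induced by a morphism $\mathrm{IC}_S\mathbf Q[1]\to K$. Negative extension groups between perverse sheaves vanish, so $\operatorname{Hom}(\mathrm{IC}_S\mathbf Q[1],K^0_Z)=0$. Hence $\pi_{0,Z}$ kills $f^*\mathrm{IH}^2(S)$. The hypothesis gives $H^2=H^2_{\rm ab}+f^*\mathrm{IH}^2(S)$, and the claim follows because $H^2_{\rm ab}$ is stable under $R$.

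In case (b), we use $\pi_{0,Z}H^2=\mathbb H^{-1}(S,K^0_Z)$. This is zero if $Z$ is a point. If $Z=S$, it is the space of global sections of the local system defining $K^0_S$, so restriction embeds it into $H^2(X_s)$ for general $s$. By hypothesis it is then a Hodge structure of type $(1,1)$. Hence it is spanned by divisor classes.

**Step 2.** *For $j\ne i+3$ there is $a\in F$ which acts as $\pi_{i,Z}$ on $H^j$ and as zero in all other degrees.*

Write $p=\pi_{i,Z}$. Suppose first that $j<i+3$ and $i\le0$. Then $j\le1$ or $(i,j)=(0,2)$. In both cases $pH^j\subset H^j_{\rm ab}$, and we take $a=c_jp$ with $c_j$ as in Lemma (1.6).

Suppose next that $j<i+3$ and $i>0$. Put $p'=\pi_{-i,Z}$. Since $j-2i<-i+3$, the previous case provides $a'\in F$ for $p'$ and the degree $j-2i$. Let $\lambda$ be as in Proposition (2.1). Then $p\eta^ip'\lambda p$ and $p$ have the same action on $K$, because an endomorphism of $K^i_Z[-i]$ is determined by its action on perverse cohomology. So $a=p\eta^ia'\lambda p$ acts as required. It lies in $F$ because $\mathcal A$ is stable under Tate twists.

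Finally suppose that $j>i+3$. Then ${}^tp$ is the projector of index $(-i,Z)$ in the transposed decomposition, and $6-j<-i+3$. Apply the cases already treated to ${}^tp$ and the degree $6-j$, and transpose the result.

**Step 3.** For each $p=\pi_{i,Z}$, apply Lemma (1.4) to $pRp\to\operatorname{End}(pH^*)$ and the projections onto the spaces $pH^j$, with $j=i+3$ in the role of the index $0$. The hypothesis holds for the elements $pap$ with $a$ as in Step 2, because $F$ is an ideal all of whose elements have minimal polynomials.

We obtain orthogonal decompositions $\pi_{i,Z}=\sum_j\pi_{i,Z,j}$ in $R$, in which $\pi_{i,Z,j}$ acts only in degree $j$. The sums $\pi^X_j=\sum_{i,Z}\pi_{i,Z,j}$ form a Chow–Künneth decomposition of $X$. ∎
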